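\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ac}{\circledast}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Prescribed resolvent bounds and norm continuity]{Homomorphisms $L^1(\R_+)\to\cL(X)$ with prescribed resolvent bounds and the norm continuity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
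We determine all resolvent bounds which a bounded $C_0$-semigroup can satisfy if a given function $f\in L^\infty(\R_+)$ is to be one of its generalized coefficients. A necessary condition of Hille--Yosida type is shown to be sufficient, for arbitrary bounds, without any loss, and even on reflexive spaces. This is the optimal form of a theorem of Chill and Tomilov. We also show that a) the logarithm in their estimate cannot be removed; b) a monotone $1$-Lipschitz lower bound $w$ for the reciprocal of the resolvent norm on a vertical line forces norm continuity on $[\tau,\infty)$ exactly when $\int_0^\infty e^{-\tau w}w^{-1/2}<\infty$; c) a Dunford--Pettis homomorphism on $L^1(\R_+)$ need not be representable.
\end{abstract}

\maketitle

\section{Introduction}

Continuity of a $C_0$-semigroup $(T(t))_{t\ge0}$ in the operator norm is a standard route to the spectral mapping theorem, and one would like to recognize it from the resolvent of the generator $A$. If the semigroup is bounded and norm continuous for $t>0$, then
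\begin{equation}\label{decay}
\lim_{|\beta|\to\infty}\|R(\lambda_\beta,A)\|=0,\qquad\text{where }\lambda_\beta:=2+i\beta .
\end{equation}
The norm continuity problem, attributed to Pazy, asks for the converse. The converse holds on Hilbert spaces \cite{Yo92,EE94} and for positive semigroups on $L^p$ spaces \cite{GW99}. M\'atrai \cite{Ma08} showed that it fails on a reflexive space.

Chill and Tomilov \cite{CT09} found a general way of turning scalar functions into counterexamples. A bounded $C_0$-semigroup on $X$ defines the algebra homomorphism
\begin{equation}\label{hom}
T:L^1(\R_+)\to\cL(X),\qquad (Tg)x=\int_0^\infty g(t)T(t)x\,dt .
\end{equation}
The functions in ${\rm range}\,T^*\subset L^\infty(\R_+)$ are generalized coefficients of the semigroup, and they are continuous wherever it is norm continuous. For $\varphi\in C(\R_+)$ with $\inf\varphi>0$ put
\[
\Sigma_\varphi:=\{\lambda:\Re\lambda>-\varphi(|\Im\lambda|)\},\qquad d_\beta:=\dist(\lambda_\beta,\partial\Sigma_\varphi).
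\]
Their main result \cite[Theorem 4.2]{CT09} starts from $f\in L^\infty(\R_+)$ whose Laplace transform $\hat f$ extends to an element of $H^\infty(\Sigma_\varphi)$. It produces a shift semigroup with $f\in{\rm range}\,T^*$ and
\begin{equation}\label{ctbound}
\|R(\lambda_\beta,A)\|\le C\,\frac{\log d_\beta}{d_\beta},\qquad\beta\in\R .
\end{equation}
Write $e_\lambda(t)=e^{-\lambda t}$ and $(g\ac f)(t)=\int_0^\infty g(s)f(t+s)\,ds$. The logarithm disappears from their estimate if, for some $r\in(0,1)$, the analytic continuation of $\lambda\mapsto e_\lambda\ac f$ satisfies
\begin{equation}\label{ctextra}
\sup_{|\lambda-\lambda_\beta|<rd_\beta}\|e_\lambda\ac f\|_\infty\le C/d_\beta,\qquad\beta\in\R .
\end{equation}
They asked whether \eqref{ctextra} is automatic, whether their spaces might be UMD or have nontrivial Fourier type, and whether every locally Dunford--Pettis homomorphism is representable. Shift semigroups on spaces normed by Laplace transforms were later used to prove optimality of decay rates \cite{BT10,DS19}. There, too, the resolvent is controlled up to a constant factor and for particular classes of bounds.

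The main result of this article (Theorem \ref{main}) says exactly which bounds are possible. Let $f\in L^\infty(\R_+)$, and let $m$ be any positive function on any subset $\Lambda$ of the open right half-plane $\C_+$. There is a bounded $C_0$-semigroup with $f\in{\rm range}\,T^*$ and $\|R(\lambda,A)\|\le m(\lambda)$ on $\Lambda$ if and only if
\[
\sup_{\lambda\in\Lambda,\ n\ge1}\ m(\lambda)^{-n}\,\|e_\lambda^{*n}\ac f\|_\infty<\infty .
\]
No constant is lost in front of $m$. The semigroup can be taken contractive, and either as a shift semigroup or on a reflexive space. For bounds vanishing at infinity on a vertical line we also determine when $T$ can be made Dunford--Pettis. Following \cite{CT09}, we build the space from normalized products of resolvents. The new ingredient is that mixed products of resolvents are controlled by pure powers, with an absolute constant (Theorem \ref{dd}).

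We answer the three questions above in the negative. In particular, \eqref{ctbound} is sharp for every $\varphi$ tending to infinity. The absence of any loss in Theorem \ref{main} also allows us to locate the threshold in the norm continuity problem. It was known that the decay $O(1/\log|\beta|)$ implies eventual differentiability \cite[Section 2.4]{Pa83}, that it does not imply immediate norm continuity, and that slower rates do not imply eventual norm continuity \cite[Section 5]{CT09}. We prove that, for nondecreasing, unbounded, $1$-Lipschitz $w$, the bound $\|R(\lambda_\beta,A)\|\le1/w(|\beta|)$ forces norm continuity on $[\tau,\infty)$ if and only if
\begin{equation}\label{test}
\int_0^\infty\frac{e^{-\tau w(s)}}{\sqrt{w(s)}}\,ds<\infty .
\end{equation}

Section \ref{sec2} contains two elementary lemmas on homomorphisms. Products of resolvents are estimated in Section \ref{sec3}, and the main theorem is proved in Section \ref{sec4}. Section \ref{sec5} deals with the logarithm and with Fourier type. The applications to norm continuity are in Section \ref{sec6}.

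\section{Algebra homomorphisms $L^1(\R_+)\to\cL(X)$}\label{sec2}

All spaces are complex, and $L^p:=L^p(\R_+)$. The letter $C$ denotes constants which may change from line to line. For a finite measure $\mu$ on $\R_+$ and $f\in L^\infty$ we define $\mu\ac f\in L^\infty$ by $\langle g,\mu\ac f\rangle=\langle\mu*g,f\rangle$, $g\in L^1$. Thus $\delta_t\ac f=f(t+\cdot)$ and $\mu\ac(\mu'\ac f)=(\mu*\mu')\ac f$. If $g\in L^1$, then $g\ac f$ is bounded and uniformly continuous. We put $g^{*0}=\delta_0$, and we record the resolvent identity
\begin{equation}\label{resid}
e_z-e_\lambda=(\lambda-z)\,e_z*e_\lambda,\qquad z,\lambda\in\C_+ .
\end{equation}

An operator on $L^1$ is \emph{Dunford--Pettis} if it maps weakly compact sets to compact sets, and \emph{locally Dunford--Pettis} if this holds on $L^1(E)$ for all $E$ of finite measure. It is \emph{representable} if it is given by a bounded, strongly measurable density. The homomorphism \eqref{hom} is representable exactly when the semigroup is norm continuous for $t>0$, and it is \emph{Riemann--Lebesgue} in the sense of \cite{CT09} exactly when \eqref{decay} holds \cite[Lemma 3.3, Theorem 2.4]{CT09}.

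\begin{definition}
A bounded $C_0$-semigroup \emph{realizes} a set $F\subset L^\infty$ if there is $K>0$ such that
\[
|\langle g,f\rangle|\le K\|Tg\|\qquad\text{for all }g\in L^1,\ f\in F .
\]
We say that $F$ has \emph{compact translates} if the restrictions to $(0,1)$ of the functions $\delta_t\ac f$, $t\ge0$, $f\in F$, form a relatively compact subset of $L^1(0,1)$.
\end{definition}

By the Hahn--Banach theorem, a single function $f$ is realized if and only if $f\in{\rm range}\,T^*$.

\begin{lemma}\label{nec}
Suppose that $(T(t))_{t\ge0}$ realizes $F$.
\begin{itemize}
\item[(a)] There is $C$ such that $\|\mu\ac f\|_\infty\le C\|\int_{\R_+}T(t)\,d\mu(t)\|$ for all $f\in F$ and all finite measures $\mu$.
\item[(b)] If $T$ is locally Dunford--Pettis, then $F$ has compact translates.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\langle g,\mu\ac f\rangle|\le K\|Tg\|\,\|\int T(t)\,d\mu(t)\|$, which gives (a). In (b), the restriction of $T$ to $L^2(0,1)$ is compact. By the same inequality with $\mu=\delta_t$, the restricted translates lie in the image of a ball under its adjoint.
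\end{proof}

Let $G\subset L^1\cup\{\delta_0\}$ contain $\delta_0$ and be closed under convolution. For $x\in L^\infty$ put
\[
\|x\|_G:=\sup_{\mu\in G}\|\mu\ac x\|_\infty\in[0,\infty].
\]

\begin{lemma}\label{constr}
Suppose that $\sup_{f\in F}\|f\|_G<\infty$, and let $X$ be the closed span of $L^1\ac F$ in the Banach space $\{x:\|x\|_G<\infty\}$. The left shifts form a contraction $C_0$-semigroup on $X$ which realizes $F$, and $\|Tg\|\le1$ for all $g\in G\cap L^1$.
\end{lemma}

\begin{proof}
We have $\|x\|_\infty\le\|x\|_G$, and $\|\mu\ac x\|_G\le\|\mu\|\,\|x\|_G$ for every finite measure $\mu$. So the shifts are contractions on $X$. They are strongly continuous because translation is continuous in $L^1$. Evaluation at points shows that $(Tg)x=g\ac x$, whence $\|Tg\|\le1$ for $g\in G\cap L^1$. Finally, for $g\in L^1$ and $f\in F$,
\[
|\langle g*ne_n,f\rangle|=\big|\big((Tg)(ne_n\ac f)\big)(0)\big|\le\|Tg\|\,\|f\|_G ,
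\]
and $g*ne_n\to g$ in $L^1$ as $n\to\infty$.
\end{proof}

\section{Products of resolvents}\label{sec3}

In this section all constants $C$ are absolute. If $h$ is analytic on an open set $U$, its divided difference is the analytic function on $U^n$ given at distinct points by
\begin{equation}\label{lagrange}
h[z_1,\dots,z_n]=\sum_jh(z_j)\prod_{l\ne j}(z_j-z_l)^{-1}.
\end{equation}

\begin{theorem}\label{dd}
There is an absolute constant $C_0\ge1$ with the following property. Let $h$ be analytic on the union of the discs $D_j=B(\lambda_j,r_j)$, $1\le j\le n$, and let $|h^{(k)}(\lambda_j)|/k!\le r_j^{-k-1}$ for all $j$ and all $k\ge0$. Then
\[
|h[\lambda_1,\dots,\lambda_n]|\le\frac{C_0}{r_1\cdots r_n}.
\]
\end{theorem}

Here, and in the rest of this section, $\lambda_1,\dots,\lambda_n$ are arbitrary points, and repetitions are allowed.

\begin{corollary}\label{mixed}
Let $q$ be a continuous seminorm on $L^\infty$, let $f\in L^\infty$, $\lambda_j\in\C_+$ and $m_j>0$. If $q(e_{\lambda_j}^{*k}\ac f)\le Km_j^k$ for $1\le j\le n$ and all $k\ge1$, then
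\[
q\big((e_{\lambda_1}*\dots*e_{\lambda_n})\ac f\big)\le C_0K\,m_1\cdots m_n .
\]
\end{corollary}

\begin{proof}
Let $\ell$ be a linear functional with $|\ell|\le q$, and put $h(z)=\ell(e_z\ac f)$ on $\C_+$. By \eqref{resid},
\[
h[z_1,\dots,z_k]=(-1)^{k-1}\ell\big((e_{z_1}*\dots*e_{z_k})\ac f\big).
\]
In particular $|h^{(k)}(\lambda_j)|/k!\le Km_j^{k+1}$, so the Taylor series at $\lambda_j$ converges in $B(\lambda_j,1/m_j)$. If two of these discs meet, their intersection is convex and meets $\C_+$. Hence the series define a single analytic extension of $h$. Now apply Theorem \ref{dd} and the Hahn--Banach theorem.
\end{proof}

For real $\lambda_j$ and $m_j=1/\lambda_j$ the discs are nested, and this is the renorming step in the Hille--Yosida theorem \cite[Section 1.5]{Pa83}. An estimate which loses a fixed factor for each of the $n$ resolvents is contained in the proof of \cite[Proposition 4.11]{CT09}.

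We prepare the proof of Theorem \ref{dd} with two lemmas. Put
\[
u_j(z):=\log\frac{|z-\lambda_j|}{r_j},\qquad
b_j(z):=\begin{cases}\overline{(z-\lambda_j)}/r_j,&z\in D_j,\\ r_j/(z-\lambda_j),&z\notin D_j,\end{cases}
\]
and $V:=\sum_j|u_j|$, $Q:=\prod_jb_j$. Then $|Q|=e^{-V}$ and $\arg Q=-\sum_j\arg(z-\lambda_j)$. For integers $v\ge1$ let
\[
E_v:=\{z:V(z)\le v\},\qquad\sigma_j(v):=\max_{E_v}|u_j|,
\]
with $\sigma_j(v)=0$ if $E_v$ is empty. The functions $p_j:=e^{2u_j}-1$ lie in the four-dimensional space spanned by $1$, $\Re z$, $\Im z$, $|z|^2$. They satisfy
\begin{equation}\label{pu}
|p_j|\le7|u_j|\ \text{ if }|u_j|\le1,\qquad|p_j|\ge\frac{|u_j|}{2v}\ \text{ if }|u_j|\le v .
\end{equation}
The first lemma adapts the principle that the total sensitivity of a linear space of functions is bounded by its dimension; compare \cite{LS10}.

\begin{lemma}\label{sens}
For every integer $v\ge1$ one has $\sum_j\sigma_j(v)\le128v^3$.
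\end{lemma}

\begin{proof}
Consider only the indices with $\sigma_j(v)>0$, and choose $z_j\in E_v$ with $|u_j(z_j)|=\sigma_j(v)$. Join distinct indices $j,l$ by an edge if $|u_l(z_j)|>1$ or $|u_j(z_l)|>1$. For fixed $j$, fewer than $v$ indices $l$ satisfy $|u_l(z_j)|>1$. So every nonempty subgraph has a vertex of degree less than $2v$, and by induction the graph can be coloured with $2v$ colours.

Let $S$ be a colour class. The matrix $(p_l(z_j))_{l,j\in S}$ has rank at most $4$. Scale each column so that it has $\ell^1$ norm one and a positive diagonal entry. The new matrix has at most four nonzero eigenvalues, all of modulus at most one, so its trace is at most $4$. By \eqref{pu}, $\sum_{l\in S\setminus\{j\}}|p_l(z_j)|\le7v$, and therefore
\[
4\ge\sum_{j\in S}\frac{|p_j(z_j)|}{|p_j(z_j)|+7v}\ge\sum_{j\in S}\frac{\sigma_j(v)}{16v^2}.
\]
It remains to add over the colour classes.
\end{proof}

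For a $2\pi$-periodic function $P$ let $\|P\|_W$ be the sum of the moduli of its Fourier coefficients. Cauchy--Schwarz and Parseval give the Carlson--Beurling inequality
\begin{equation}\label{cb}
\|P\|_W^2\le Ca\int_0^{2\pi}\big(|P|^2+a^{-2}|P'|^2\big)\,d\theta\qquad(P\text{ Lipschitz},\ a\ge1).
\end{equation}

\begin{lemma}\label{circle}
Let $\Gamma$ be a circle, parametrized by angle, which passes through no $\lambda_j$. Then
\[
\|Q|_\Gamma\|_W\le C\sum_{v\ge1:\ \Gamma\cap E_v\ne\emptyset}v^4e^{-v}.
\]
\end{lemma}

\begin{proof}
After a translation and a dilation, $\Gamma$ is the unit circle $z=e^{i\theta}$. Primes denote derivatives in $\theta$. Put
\[
c_j:=\frac{|\lambda_j|^{1/2}}{|z-\lambda_j|},\qquad\kappa:=1+\sum_j|u_j'|+\Big(\sum_jc_j^2\Big)^{1/2}.
\]
One computes $|(\log(z-\lambda_j))''|=c_j^2$. If $\lambda_j=|\lambda_j|e^{i\theta_j}\ne0$, then
\begin{equation}\label{cj}
c_j^{-2}=(1-|\lambda_j|)^2/|\lambda_j|+|e^{i\theta}-e^{i\theta_j}|^2 .
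\end{equation}
Hence $1/c_j$ is $1$-Lipschitz, that is, $|c_j'|\le c_j^2$. It follows that almost everywhere
\begin{equation}\label{kappa}
|\kappa'|\le2\kappa^2,\qquad|V'|\le\kappa,\qquad|(\arg Q)''|\le\kappa^2 .
\end{equation}

Cut $\Gamma$ into arcs on each of which $\int\kappa\,d\theta\in[\frac12,1]$, and let $J$ run through the unions of two adjacent arcs. Tent functions in the variable $\int\kappa\,d\theta$ give a partition of unity $(\chi_J)$ with $\chi_J$ supported in $J$ and $|\chi_J'|\le2\kappa$. By \eqref{kappa}, $\kappa$ and $|Q|$ vary on $J$ by a factor of at most $e^4$. With $a:=\max_J\kappa$ we thus have $|J|\le C/a$, and there is an integer $k$ such that $|(\arg Q)'-k|\le Ca$ on $J$. Applying \eqref{cb} to $\chi_JQe^{-ik\theta}$, we get $\|\chi_JQ\|_W\le C\max_J|Q|\le C\int_J|Q|\kappa\,d\theta$. Consequently
\[
\|Q|_\Gamma\|_W\le C\int_\Gamma e^{-V}\kappa\,d\theta\le C\sum_{v\ge1}e^{-v}\int_{\Gamma\cap E_v}\kappa\,d\theta .
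\]

Fix $v$ and put $E=\Gamma\cap E_v$, $\sigma_j=\sigma_j(v)$. We have to show that $\int_E\kappa\le Cv^4$, and we may assume $|E|>0$. Each $u_j$ is monotone on two complementary half-circles, so $\sum_j\int_E|u_j'|\le4\sum_j\sigma_j\le Cv^3$ by Lemma \ref{sens}. For the last term in $\kappa$ we split the indices into two groups.

At most $128v^3$ indices have $\sigma_j>1$. For each of them with $\lambda_j\ne0$, the values of $c_j$ on $E$ lie in an interval $[y_0,e^{2v}y_0]$, and $|\{c_j\ge y\}|\le\pi/y$ by \eqref{cj}. Hence $\int_Ec_j\le\pi+2\pi v$. Together these indices contribute at most $Cv^4$.

Let $S=\{j:\sigma_j\le1\}$ and $\gamma_j=|\lambda_j|/r_j^2$. For $j\in S$ we have $c_j^2\le e^2\gamma_j$ on $E$. On $\Gamma$ the function $p_j$ is a constant minus $2\gamma_j\cos(\theta-\theta_j)$. Since $|\{\theta:|\cos\theta-y|\le\eps\}|\le C\sqrt\eps$ uniformly in $y\in\R$, we obtain $\gamma_j|E|^3\le C\int_E|p_j|$. By \eqref{pu}, $\sum_{j\in S}|p_j|\le7v$ on $E$, so $|E|^2\sum_{j\in S}\gamma_j\le Cv$. Therefore $\int_E(\sum_{j\in S}c_j^2)^{1/2}\le C\sqrt v$.
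\end{proof}

\begin{proof}[Proof of Theorem \ref{dd}]
By decreasing the radii slightly and passing to the limit, we may assume that $h$ is analytic near the closed discs. By the mean value property, $h[\lambda_1,\dots,\lambda_n]$ is the average of \eqref{lagrange} over $D_1\times\dots\times D_n$. Each summand is integrable there, and the area average of $\zeta\mapsto(z-\zeta)^{-1}$ over $D_l$ equals $b_l(z)/r_l$. On $D_j$ write $z=\lambda_j+r_jse^{i\theta}$, so that $b_j(z)=se^{-i\theta}$. We arrive at
\[
r_1\cdots r_n\,h[\lambda_1,\dots,\lambda_n]=\frac1\pi\sum_j\int_0^1\!\int_0^{2\pi}r_je^{i\theta}\,(hQ)(\lambda_j+r_jse^{i\theta})\,d\theta\,ds .
\]
The Fourier coefficients of $\theta\mapsto r_je^{i\theta}h(\lambda_j+r_jse^{i\theta})$ have modulus at most one. So the inner integral is bounded by $2\pi\|Q|_{\Gamma_{j,s}}\|_W$, where $\Gamma_{j,s}=\partial B(\lambda_j,sr_j)$. This circle meets $E_v$ only if $|\log s|\le\sigma_j(v)$, and such $s\in(0,1)$ form a set of measure at most $\sigma_j(v)$. Lemmas \ref{circle} and \ref{sens} now give
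\[
r_1\cdots r_n\,|h[\lambda_1,\dots,\lambda_n]|\le C\sum_{v\ge1}v^4e^{-v}\sum_j\sigma_j(v)\le C\sum_{v\ge1}v^7e^{-v}.\qedhere
\]
\end{proof}

The last estimate of this section is needed only for the passage to reflexive spaces.

\begin{lemma}\label{shift}
If $A$ generates a contraction $C_0$-semigroup, then
\[
\|R(\lambda+s,A)^k\|\le C\,\|R(\lambda,A)\|^k\qquad(\lambda\in\C_+,\ s>0,\ k\ge1).
\]
\end{lemma}

\begin{proof}
Replace $A$ by $c(A-\lambda)$ with $c>\|R(\lambda,A)\|$. It then suffices to show that $\|R(s,A)^k\|\le C$ when $\|R(0,A)\|<1$. In this situation the resolvent is analytic near the closed unit disc, with Taylor coefficients of norm at most one, and $\|R(z,A)\|\le1/\Re z$ on $\C_+$. This settles the cases $s\ge1$ and $k=1$.

Let $s<1$, $k\ge2$ and $a:=2+ks\le2k$. For $y\in[\frac1{2a},\frac1a]$ let $\Gamma_y$ be the boundary of $B(0,1)\cup\{\Re z>y\}$. By Cauchy's formula,
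\[
R(s,A)^k=\frac{(-1)^{k-1}}{2\pi i}\int_{\Gamma_y}\frac{R(z,A)}{(z-s)^k}\,dz .
\]
On $\Gamma_y$ we have $|z|\ge1$ and $|z-s|^2\ge|z|^2-\min\{\frac14,\frac2k\}$, so $|z-s|^{-k}\le C|z|^{-k}$. The two vertical rays therefore contribute at most $Ca/k\le C$.

Now average over $y$. The indicator function of the circular arc becomes a function $\chi(\theta)$ which is supported in $\{\cos\theta\le1/a\}$ and satisfies $|\chi'|\le2a$. The averaged contribution of the arc has norm at most $\|P\|_W$, where $P(\theta)=\chi(\theta)(1-se^{-i\theta})^{-k}$. For $\cos\theta\le0$ we have $|1-se^{-i\theta}|^2\ge1+2s|\cos\theta|\ge e^{s|\cos\theta|}$. Together with the bound on $\Gamma_y$ this gives $|P|+|P'|/a\le Ce^{-a|\cos\theta|/2}$. By \eqref{cb}, $\|P\|_W\le C$.
\end{proof}

\section{Construction of homomorphisms with prescribed resolvent bounds}\label{sec4}

We can now state the main result.

\begin{theorem}\label{main}
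Let $F\subset L^\infty$, let $\Lambda\subset\C_+$ be nonempty, and let $m:\Lambda\to(0,\infty)$ be any function. The following are equivalent.
\begin{itemize}
\item[(i)] $F$ is realized by a bounded $C_0$-semigroup whose generator satisfies
\begin{equation}\label{bound}
\|R(\lambda,A)\|\le m(\lambda)\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
\item[(ii)] There is $K>0$ such that
\begin{equation}\label{hy}
\|e_\lambda^{*n}\ac f\|_\infty\le K\,m(\lambda)^n\qquad\text{for all }f\in F,\ \lambda\in\Lambda,\ n\ge0 .
\end{equation}
\item[(iii)] There is a Banach space $X$, continuously embedded in $L^\infty$ and containing the span of $L^1\ac F$ densely, on which the left shifts form a contraction $C_0$-semigroup that realizes $F$ and satisfies \eqref{bound}.
\item[(iv)] $F$ is realized by a contraction $C_0$-semigroup on a reflexive space which satisfies \eqref{bound}.
\end{itemize}
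Suppose that these conditions hold, that $\Lambda=2+i\R$, and that $m(\lambda_\beta)\to0$ as $|\beta|\to\infty$. Then the homomorphism $T$ in {\rm(iii)} can be chosen Dunford--Pettis if and only if $F$ has compact translates.
\end{theorem}

\begin{remark}
For a single $f\ne0$ and $K\ge\|f\|_\infty$ put
\[
m_K(\lambda):=\sup_{n\ge1}\big(\|e_\lambda^{*n}\ac f\|_\infty/K\big)^{1/n},\qquad\lambda\in\C_+ .
\]
For each such $K$, some realization of $f$ has $\|R(\cdot,A)\|\le m_K$ on $\C_+$. By Lemma \ref{nec}, each realization has $\|R(\cdot,A)\|\ge m_K$ on $\C_+$ for some $K$. In this sense no construction can give better bounds.
\end{remark}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 4.2]{CT09}. If $\hat f\in H^\infty(\Sigma_\varphi)$, then by \cite[Lemmas 4.12, 4.13]{CT09} the function $\lambda\mapsto e_\lambda\ac f$ extends to $\Sigma_\varphi$ and is bounded by $C\log d_\beta/d_\beta$ on $B(\lambda_\beta,cd_\beta/\log d_\beta)$ for some $c>0$. Cauchy's inequalities give \eqref{hy} with $m(\lambda_\beta)=\log d_\beta/(cd_\beta)$. In the same way \eqref{ctextra} gives $m(\lambda_\beta)=1/(rd_\beta)$. Conversely, \eqref{hy} with $m(\lambda_\beta)=C/d_\beta$ implies \eqref{ctextra} for small $r$, by Taylor expansion. So \eqref{ctextra} is also necessary for the rate $1/d_\beta$.
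\end{remark}

In the next three lemmas we assume \eqref{hy}. Let $G$ consist of $\delta_0$ and all finite convolution products of the functions $e_\lambda/m(\lambda)$, $\lambda\in\Lambda$. By Corollary \ref{mixed},
\begin{equation}\label{fG}
\|f\|_G\le C_0K\qquad\text{for all }f\in F .
\end{equation}
Put $D_\lambda:=B(\lambda,1/m(\lambda))$, $\Omega:=\C_+\cup\bigcup_{\lambda\in\Lambda}D_\lambda$ and $Z:=\C\setminus\Omega$. The first lemma will lead to reflexivity, and the other two to the Dunford--Pettis property.

\begin{lemma}\label{approx}
Every $f\in F$ is the weak$^*$ limit of a sequence of functions of the form $x(t)=\int_Ze^{zt}\,d\nu(z)$, where $\nu$ is a finite complex measure on $Z$ and $\|x\|_G\le CK$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
By \eqref{fG} and Lemma \ref{constr}, $f$ is realized with constant $C_0K$ by a contraction semigroup satisfying \eqref{bound}. For $s>0$ we have $e_\lambda^{*n}\ac(e_sf)=e_s\cdot(e_{\lambda+s}^{*n}\ac f)$. Lemmas \ref{nec} and \ref{shift} show that $e_sf$ satisfies \eqref{hy} with $CK$ in place of $K$. Hence $\|e_sf\|_G\le CK$, by Corollary \ref{mixed}.

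For $0<\eps<1$ let $\rho(s)=6\eps^{-3}(s-\eps)(2\eps-s)$, a probability density on $[\eps,2\eps]$, and put
\[
f_\eps:=f\cdot\int_\eps^{2\eps}\rho(s)e_s\,ds,\qquad x_\eps:=(\eps^{-1}e_{1/\eps})^{*3}\ac f_\eps .
\]
Then $\|x_\eps\|_G\le CK$, and $x_\eps\to f$ weak$^*$ as $\eps\to0$. We fix $\eps$ and construct $\nu$ for $x_\eps$.

As in Corollary \ref{mixed}, $\hat f$ extends analytically to $\Omega$. It satisfies $|\hat f(\zeta)|\le K/\dist(\zeta,\partial D)$ on $D$, whenever $D$ is $\C_+$ or one of the discs $D_\lambda$. We claim that
\[
H(z):=\hat f_\eps(z)=\int_{z+\eps}^{z+2\eps}\rho(\zeta-z)\hat f(\zeta)\,d\zeta
\]
extends to a bounded analytic function on $\Omega\cup\{\Re z>-\eps\}$. If $\Re z>-\eps$, both endpoints lie in $D=\C_+$. If $\Re z\le-\eps$ and $z\in D_\lambda$, both lie in $D=D_\lambda$, whose radius exceeds $\eps$. In either case choose $\zeta_0\in D$ with $|\zeta_0-z-\eps|\le\eps\le\dist(\zeta_0,\partial D)$, and integrate along the segments joining the endpoints to $\zeta_0$. The distance to $\partial D$ is concave on $D$. So on the segment from the endpoint $\zeta_1$ we have $\dist(\zeta,\partial D)\ge|\zeta-\zeta_1|/2$, while $|\rho(\zeta-z)|\le C\eps^{-2}|\zeta-\zeta_1|$. This proves the claim.

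Write $\bigcup_\lambda D_\lambda=\bigcup_{j\ge1}B_j$, where each disc $B_j$ is concentric with some $D_\lambda$ and has smaller radius. Let $\Gamma_n$ be the boundary of $\{\Re z>-\eps/2\}\cup B_1\cup\dots\cup B_n$. It is a graph over the imaginary axis, made of vertical pieces and of arcs of radius greater than $\eps/2$. Fourier inversion on $i\R$, followed by Cauchy's theorem, gives
\[
x_\eps(t)=\frac1{2\pi i}\int_{\Gamma_n}e^{zt}\frac{H(z)}{(1-\eps z)^3}\,dz=:\int e^{zt}\,d\nu_n(z),\qquad t\ge0 .
\]
At each smooth point $z\in\Gamma_n$ draw the inner normal segment of length $\eps/4$. These segments are disjoint, since $z$ is the unique nearest point of $\Gamma_n$ to each point of its segment. The area element in normal coordinates is at least $\frac12$. Hence $\Gamma_n$ has length at most $C/\eps$ in any disc of radius one. The measures $\nu_n$ are therefore bounded and tight on the closed left half-plane. A weak limit point $\nu$ vanishes on $\Omega$ and represents $x_\eps$.
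\end{proof}

For $N\ge0$ consider the seminorm
\[
q_N(x):=\sup_{t\ge0}\Big(\int_{|\xi|>N}|(e_{\lambda_\xi}\ac x)(t)|^2\,d\xi\Big)^{1/2}.
\]
By Plancherel's theorem it is continuous on $L^\infty$.

\begin{lemma}\label{tails}
Let $\Lambda=2+i\R$, let $m(\lambda_\beta)\to0$ as $|\beta|\to\infty$, and let $F$ have compact translates. Then $q_N(\mu\ac f)\to0$ as $N\to\infty$, uniformly in $\mu\in G$ and $f\in F$.
\end{lemma}

\begin{proof}
Since $F$ is bounded, the functions $e_2\cdot(\delta_t\ac f)$ form a relatively compact subset of $L^2$. Hence $\sup_{f\in F}q_N(f)\to0$.

Fix $f\in F$, $\beta,\xi\in\R$ and $t\ge0$. Put $r=1/m(\lambda_\beta)$, $x_n=r^ne_{\lambda_\beta}^{*n}\ac f$, $y_n=|(e_{\lambda_\xi}\ac x_n)(t)|$ and $s=|\xi-\beta|$. By \eqref{fG}, $y_n\le C_0Km(\lambda_\xi)$. By \eqref{resid},
\[
i(\beta-\xi)\,e_{\lambda_\xi}\ac x_{n+1}=r\,e_{\lambda_\xi}\ac x_n-x_{n+1},
\]
so that $|sy_{n+1}-ry_n|\le K$. If $s>r$, induction gives $y_n\le y_0+K/(s-r)$. If $s<r$, taking suprema gives $y_n\le K/(r-s)$. With $\eps_N:=\sup_{|\xi|>N}m(\lambda_\xi)$ we thus have
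\[
y_n\le y_0+K\min\big\{C_0\eps_N,\ \big||\xi-\beta|-r\big|^{-1}\big\}\qquad\text{for }|\xi|>N .
\]
Integration in $\xi$ yields $q_N(x_n)\le q_N(f)+CK\sqrt{\eps_N}$ for all $n$ and $\beta$. Corollary \ref{mixed}, applied to $q_N$, extends this bound to all of $G\ac f$, up to the factor $C_0$.
\end{proof}

Let $L^2_c$ be the space of compactly supported functions in $L^2$. For $u\in L_c^2$ put $\tilde u(\xi)=\int_0^\infty e^{\lambda_\xi s}u(s)\,ds$.

\begin{lemma}\label{enlarge}
Under the assumptions of Lemma \ref{tails} there is a measurable function $\eta:\R\to(0,1]$, vanishing at infinity, with the following property. Put $|u|_\eta^2=\int_\R|\tilde u|^2\eta$, and let $G'$ be generated under convolution by $G$ and $\{u\in L^2_c:|u|_\eta\le1\}$. Then $\sup_{f\in F}\|f\|_{G'}<\infty$.
\end{lemma}

\begin{proof}
Choose $N_j\uparrow\infty$ such that $q_{N_j}\le2^{-j}$ on $G\ac F$ and $m(\lambda_\xi)\le2^{-j}$ for $|\xi|>N_j$. Let $\eta=1$ on $[-N_1,N_1]$ and $\eta(\xi)=2^{-j}$ for $N_j<|\xi|\le N_{j+1}$. Then $\int|(e_{\lambda_\xi}\ac x)(t)|^2\eta(\xi)^{-1}d\xi$ is bounded uniformly in $x\in G\ac F$ and $t\ge0$. Parseval's identity reads
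\begin{equation}\label{parseval}
(u\ac x)(t)=\frac1{2\pi}\int_\R\tilde u(\xi)\,(e_{\lambda_\xi}\ac x)(t)\,d\xi,\qquad u\in L^2_c,\ x\in L^\infty .
\end{equation}
By Cauchy--Schwarz, $\|u\ac f\|_G\le C|u|_\eta$ for all $f\in F$.

For every $x$ we also have $\|e_{\lambda_\xi}\ac x\|_G\le\min\{1,m(\lambda_\xi)\}\|x\|_G\le\eta(\xi)\|x\|_G$. Applying \eqref{parseval} to $u_1*u_2$, we get
\[
\|(u_1*u_2)\ac x\|_G\le|u_1|_\eta\,|u_2|_\eta\,\|x\|_G .
\]
So in any product from $G'$ the new factors can be removed in pairs. At most one remains, and it is covered by the previous estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both (iii) and (iv) imply (i), and (i) implies (ii) by Lemma \ref{nec}(a). Assume (ii). Then (iii) follows from \eqref{fG} and Lemma \ref{constr}, since $R(\lambda,A)=Te_\lambda$.

To prove (iv), let $x$ and $\nu$ be as in Lemma \ref{approx}. Let $\mathcal P$ be the set of finite products of the functions $e^{zt}$, $t\ge0$, and $(m(\lambda)(\lambda-z))^{-1}$, $\lambda\in\Lambda$. They are all bounded by one on $Z$. For every $\eps>0$,
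\[
\|y\|:=\max\Big\{\eps\|y\|_{L^2(|\nu|)},\ \sup_{P\in\mathcal P}\Big|\int_ZPy\,d\nu\Big|\Big\}
\]
is an equivalent norm on $L^2(|\nu|)$, and multiplication by any $P\in\mathcal P$ is a contraction for it. Thus multiplication by $e^{zt}$ is a contraction $C_0$-semigroup on a reflexive space, and it satisfies \eqref{bound}. For $y=1$ the supremum above equals $\|x\|_G$, so $\|1\|\le CK$ if $\eps$ is small. The associated homomorphism $T_x$ then satisfies
\[
|\langle g,x\rangle|=\Big|\int_Z(T_xg)1\,d\nu\Big|\le CK\|T_xg\|,\qquad g\in L^1 .
\]
Take the $\ell^2$-sum of these semigroups over the approximating sequences of all $f\in F$. It acts on a reflexive space and satisfies \eqref{bound}. Passing to weak$^*$ limits in the last inequality, we see that it realizes $F$.

In the final assertion, necessity is Lemma \ref{nec}(b). For sufficiency apply Lemma \ref{constr} to the set $G'$ from Lemma \ref{enlarge}. We obtain (iii) together with $\|Tu\|\le|u|_\eta$ for $u\in L_c^2$. If $u_n\to0$ weakly in $L^2(0,a)$, then $\tilde u_n\to0$ pointwise, and $(\tilde u_n)$ is bounded in $L^2(\R)\cap L^\infty(\R)$. Since $\eta$ vanishes at infinity, $|u_n|_\eta\to0$. So $T$ is compact on each $L^2(0,a)$. A weakly compact subset of $L^1$ is uniformly integrable and tight, and hence lies arbitrarily close in $L^1$ to a bounded subset of some $L^2(0,a)$. Its image under $T$ is therefore totally bounded.
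\end{proof}

\section{Optimality of the logarithm and geometry of the space}\label{sec5}

In this section $\varphi\in C(\R_+)$ satisfies $\inf\varphi>0$. The first result answers the question about \eqref{ctextra} raised after \cite[Theorem 4.2]{CT09}.

\begin{theorem}\label{log}
If $\varphi(s)\to\infty$ as $s\to\infty$, there is $f\in L^\infty$ with $\hat f\in H^\infty(\Sigma_\varphi)$ and
\[
\limsup_{\beta\to\infty}\frac{d_\beta}{\log d_\beta}\,|\hat f(\lambda_\beta)|>0 .
\]
In particular \eqref{ctextra} fails, and no bounded $C_0$-semigroup realizing $f$ satisfies $\|R(\lambda_\beta,A)\|=o(\log d_\beta/d_\beta)$.
\end{theorem}

We use the Bernstein--Walsh theorem \cite[Chapter IV]{Wa69} in the following form. Let $L$ be a closed Jordan domain contained in an open set $U\subset\C$. There are $C$ and $c>0$ such that, for all $H\in H^\infty(U)$ and $N\ge1$, some polynomial $P$ of degree at most $N$ satisfies $\sup_L|H-P|\le Ce^{-cN}\sup_U|H|$. Moreover, every polynomial of degree at most $N$ satisfies $\sup_{B(0,1)}|P|\le C^N\sup_L|P|$.

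\begin{proof}
For $k\ge1$ and $y\in[-1,1]$ let
\[
\Phi(t)=e^{(iy-1)t}\sum_{j=1}^k\frac{t^j}{j!},\qquad\hat\Phi(z)=\sum_{j=1}^k(z+1-iy)^{-j-1}.
\]
Then $|\Phi(t)|\le\min\{1,t,(k+1)/t\}$. Let $\zeta$ map the complement of $[-2,-1]$ in the Riemann sphere conformally onto the unit disc, with $\zeta(\infty)=0$. Outside the rectangle $[-3,-\frac12]+i[-2,2]$ we have $|\hat\Phi/\zeta^2|\le C2^k$. We apply the Bernstein--Walsh theorem to this function in the variable $\zeta$, with $L=\zeta(\overline{\C_+}\cup\{\infty\})$ and $N$ a large fixed multiple of $k$. The function $\Psi=\zeta^2P(\zeta)$ satisfies
\[
|\Psi-\hat\Phi|\le\frac{Ce^{-k}}{(1+|z|)^2}\ \text{ on }\overline{\C_+},\qquad|\Psi|\le\frac{C_1^k}{(1+|z|)^2}\ \text{ on }\C\setminus[-2,-1],
\]
with absolute constants $C$ and $C_1>1$. By Laplace inversion, $\Psi=\hat\psi$ for a function $\psi$ with $\|\psi-\Phi\|_\infty\le Ce^{-k}$.

Note that $d_\beta\to\infty$ and $d_\beta=O(\beta)$. For large $\beta$ put $d=d_\beta$, and let $-\varphi(|b|)+ib$ be a point of $\partial\Sigma_\varphi$ nearest to $\lambda_\beta$. Then $|\beta-b|\le d$, and the segment $ib+[-2d,-d]$ does not meet $\Sigma_\varphi$. Take
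\[
y=\frac{\beta-b}d,\qquad k=\Big\lfloor\frac{\log d}{2\log C_1}\Big\rfloor,\qquad f_\beta(t)=e^{ibt}\psi(td).
\]
Then $\hat f_\beta(z)=d^{-1}\Psi((z-ib)/d)$, so that
\[
\sup_{\Sigma_\varphi}|\hat f_\beta|\le d^{-1/2},\qquad\hat f_\beta(\lambda_\beta)=d^{-1}\Psi(2/d+iy)=(1+o(1))\,k/d .
\]

Let $f=\sum_jf_{\beta_j}$, where $\beta_j\to\infty$ is chosen inductively and grows fast. Write $d(j)$ and $k(j)$ for the parameters of $\beta_j$. Each $f_{\beta_j}$ is bounded by $C$, and it is bounded by $2^{-j}+Ce^{-k(j)}$ outside the interval $[2^{-j}/d(j),\,2^j(k(j)+1)/d(j)]$. We can make these intervals disjoint and $k(j)\ge j$, so that $f\in L^\infty$. We can also arrange $\sum_{l>j}d(l)^{-1/2}\le1/d(j)$, so that $\hat f\in H^\infty(\Sigma_\varphi)$. Since $\hat f_{\beta_l}(\lambda_\beta)=O(\beta^{-2})$ for fixed $l$, we can finally arrange $\sum_{l<j}|\hat f_{\beta_l}(\lambda_{\beta_j})|\le1/d(j)$. Then $\hat f(\lambda_{\beta_j})=(1+o(1))k(j)/d(j)$. The last assertion follows because $|\hat f(\lambda)|\le K\|R(\lambda,A)\|$ for any realization.
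\end{proof}

Recall that $X$ has Fourier type $p\in(1,2]$ if the Fourier transform is bounded from $L^p(\R;X)$ to $L^{p'}(\R;X)$. Every B-convex space, and so every UMD space, has such a type \cite{Bo82}. The next result shows that reflexivity in Theorem \ref{main} cannot be strengthened to these properties. It answers the question in \cite[Remark 4.16]{CT09} for general $f$.

\begin{proposition}
There is $f\in L^\infty$ with $\hat f\in H^\infty(\Sigma_\varphi)$ which is realized by no bounded $C_0$-semigroup on a space of Fourier type $p>1$.
\end{proposition}

\begin{proof}
Let $g_N(t)=e^{iNt^2}(1_{[0,1]}*1_{[0,1]})(t)$ and $g_{N,a}(t)=ag_N(at)$, so that $\|g_{N,a}\|_1=1$. For a bounded $C_0$-semigroup,
\[
(Tg_{N,a})x=\int_0^1e^{iNt^2}T(t/a)\int_0^1e^{2iNst}e^{iNs^2}T(s/a)x\,ds\,dt .
\]
The inner integral is a Fourier transform evaluated at $-2Nt$. If $X$ has Fourier type $p$, H\"older's inequality gives $\|Tg_{N,a}\|\le CN^{-1/p'}$, uniformly in $a>0$.

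Let $Y$ be the Banach space of all $f\in L^\infty$ with $\hat f\in H^\infty(\Sigma_\varphi)$, normed by the sum of the two supremum norms. The functions $\psi(t)=\int_1^2e^{-st}\chi(s)\,ds$, $\chi\in C_c^\infty(1,2)$, are dense in $C_0(\R_+)$, by Hahn--Banach and uniqueness of Laplace transforms. Their transforms are bounded and analytic off $[-2,-1]$. For each $N$ choose such a $\psi$ with $\|\psi\|_\infty\le1$ and $|\langle g_N,\psi\rangle|\ge\frac12$. For large $a=a_N$ we have $\|\psi(a\,\cdot)\|_Y\le2$. Hence $g_{N,a_N}$ has norm at least $\frac14$ as a functional on $Y$. By the uniform boundedness principle, $(\log N)\langle g_{N,a_N},f\rangle$ is unbounded for some $f\in Y$. This $f$ has the required property.
\end{proof}

\section{The norm continuity problem}\label{sec6}

Let $A$ generate a bounded $C_0$-semigroup satisfying \eqref{decay}. By the resolvent identity, the function $w(s)=\inf_{|\beta|\ge s}\|R(\lambda_\beta,A)\|^{-1}$ is $1$-Lipschitz. It is also nondecreasing and unbounded. So the hypotheses of the next theorem hold for the best monotone bound of any such semigroup.

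\begin{theorem}\label{threshold}
Let $w:\R_+\to(0,\infty)$ be nondecreasing, unbounded and $1$-Lipschitz, and let $\tau>0$. Consider the estimate
\begin{equation}\label{wbound}
\|R(\lambda_\beta,A)\|\le1/w(|\beta|),\qquad\beta\in\R .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{test} holds, every bounded $C_0$-semigroup satisfying \eqref{wbound} is norm continuous on $[\tau,\infty)$.
\item[(ii)] If \eqref{test} fails, there is a contraction $C_0$-semigroup on a reflexive space which satisfies \eqref{wbound} and $\inf_{t\ne\tau}\|T(t)-T(\tau)\|>0$.
\end{itemize}
\end{theorem}

Part (i) refines the method of repeated integration by parts used in \cite{CS16,Wa25}, by means of cutoffs of Ehrenpreis type \cite[Section 1.3]{Ho90}. Part (ii) rests on Theorem \ref{main}. We need the following consequence of Stirling's formula:
\begin{equation}\label{poisson}
e^{-x}x^j/j!\le\min\{1,x^{-1/2}\},\qquad x>0,\ j\ge0 .
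\end{equation}

\begin{proof}
Constants may depend on $\tau$. Let $\rho_n=\inf\{s:w(s)\ge n\}$ and $J_n=[\rho_n,\rho_{n+1})$, so that $n\le w<n+1$ on $J_n$. Condition \eqref{test} is equivalent to $\sum|J_n|e^{-\tau n}n^{-1/2}<\infty$. Changing the order of summation, we see that it is also equivalent to $\sum\rho_ne^{-\tau n}n^{-1/2}<\infty$.

(i) Put $s_n=\rho_n+n^4$, so that $s_{n+1}-s_n\ge4n^3$. Let $\chi_n$ be the indicator function of $[-s_n-2n^3,s_n+2n^3]$ convolved with $n^2+1$ copies of $\frac1{2n}1_{[-n,n]}$. Then $\chi_n=1$ on $[-s_n,s_n]$, $\chi_n=0$ outside $[-s_{n+1},s_{n+1}]$, and $|\chi_n^{(j)}|\le n^{-j}$ for $j\le n^2$. The functions
\[
U_n(t)=\frac1{2\pi}\int_\R e^{i\beta t}\chi_n(\beta)R(\lambda_\beta,A)\,d\beta
\]
are norm continuous. On the support of $\chi_{n+1}-\chi_n$, the $j$-th derivative of $R(\lambda_\beta,A)$ has norm at most $j!/n^{j+1}$. For large $n$ and $k=\lfloor\tau n\rfloor$, Leibniz' rule bounds the $k$-th derivative of $(\chi_{n+1}-\chi_n)R(\lambda_\beta,A)$ by $2e\,k!/n^{k+1}$. Integrating by parts $k$ times and using Stirling's formula, we obtain
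\[
\|U_{n+1}(t)-U_n(t)\|\le C\,s_{n+2}\,\frac{k!}{\tau^kn^{k+1}}\le C\,s_{n+2}\,\frac{e^{-\tau n}}{\sqrt n},\qquad t\ge\tau .
\]
So $(U_n)$ converges in norm, uniformly on $[\tau,\infty)$. For $x\in X$ and $x^*\in X^*$, the functions $\langle U_n(t)x,x^*\rangle$ tend to $e^{-2t}\langle T(t)x,x^*\rangle$ as distributions on $(0,\infty)$. Hence the uniform limit is $e^{-2t}T(t)$.

(ii) Let $b_n$ be the midpoint of $J_n$ and $L_n=|J_n|/8$. We keep only the indices $n\ge2$ with $L_n\ge n^4$; the series $\sum L_ne^{-\tau n}n^{-1/2}$ still diverges. For each $N$ we can therefore choose finitely many numbers $\gamma_n\in[0,n^{-1/2}]$, with $n\ge N$, such that the numbers $\eps_n:=\gamma_nL_ne^{(1-n)\tau}$ have sum one. Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and put
\[
h_n(t)=\gamma_ne^{(1-n)t}\int_\R\chi\Big(\frac{\xi-b_n}{L_n}\Big)e^{i\xi(t-\tau)}\,d\xi,\qquad f_N=\sum_nh_n .
\]
Then $f_N(\tau)=1$. We claim that $F=\{f_N:N\in\N\}$ satisfies \eqref{hy} with $m(\lambda_\beta)=1/w(|\beta|)$.

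Fix $\beta\in\R$ and $k\ge0$, and put $w=w(|\beta|)$ and $a=n+1$. The function $y_n:=w^ke_{\lambda_\beta}^{*k}\ac h_n$ is obtained by inserting the factor $w^k(a+i(\beta-\xi))^{-k}$ into the integral defining $h_n$.

Suppose first that $k=0$ or $\beta\notin J_n$. Then this factor is analytic and bounded by one on the complex disc $|\xi-b_n|\le2L_n$. Indeed, if $\beta\notin J_n$, then on this disc
\[
|a+i(\beta-\xi)|\ge|\beta-\Re\xi|\ge\dist(\beta,J_n)+2L_n\ge\dist(\beta,J_n)+n+1\ge w .
\]
Cauchy's inequalities and two integrations by parts give
\begin{equation}\label{yn}
|y_n(t)|\le C\gamma_ne^{(1-n)t}K_n(t-\tau),\qquad K_n(s):=\min\{L_n,L_n^{-1}s^{-2}\}.
\end{equation}
The right-hand side is at most $C\eps_n$ for $t\ge\tau-1/n$, and at most $Cn^{-2}$ for $0\le t<\tau-1/n$. So these terms have a bounded sum.

If $k\ge1$, there remains at most one index $n$, for which $\beta\in J_n$ and hence $w\le a$. By \eqref{yn} applied to $h_n$ itself,
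\[
|y_n(t)|\le C\gamma_ne^{(1-n)t}\int_0^\infty p(s)K_n(t+s-\tau)\,ds,\qquad p(s)=\frac{a^ks^{k-1}e^{-as}}{(k-1)!}.
\]
Here $\int p=1$, $\int_\R K_n=4$, and $p(s)\le\min\{a,\sqrt{a/s}\}$ by \eqref{poisson}. For $t\ge\tau/2$ we get $|y_n(t)|\le Cae^{(1-n)\tau/2}\le C$. For $t<\tau/2$, the range $s\ge\tau/4$ contributes at most $C\gamma_n\sqrt a\le C$, and in the range $s<\tau/4$ we have $K_n(t+s-\tau)\le16/\tau^2$. The claim follows.

Take the semigroup from Theorem \ref{main}(iv). Since $f_N$ is continuous, Lemma \ref{nec}(a) gives $|f_N(t)-f_N(\tau)|\le C\|T(t)-T(\tau)\|$, with $C$ independent of $N$ and $t$. For $t\ne\tau$ we have $f_N(t)\to0$ as $N\to\infty$, by \eqref{yn}. Hence $\|T(t)-T(\tau)\|\ge1/C$.
\end{proof}

For example, if $w(s)=\log s+c\log\log s$ for large $s$, then \eqref{wbound} forces norm continuity on $[1,\infty)$ exactly when $c>\frac12$. If $\liminf_{s\to\infty}w(s)/\log s=0$, then \eqref{test} fails for every $\tau$. The $\ell^2$-sum of the examples for $\tau=1,2,\dots$ then satisfies \eqref{wbound}, acts on a reflexive space, and is norm continuous at no point; compare \cite[Theorem 5.3]{CT09}.

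Representable operators on $L^1$ are locally Dunford--Pettis, and these in turn are Riemann--Lebesgue \cite[Proposition 2.2]{CT09}. Our last result shows that neither implication can be reversed, even for homomorphisms. This answers Problems 3.6 and 2.3 of \cite{CT09}. For operators on $L^1$ of a compact group, without multiplicativity, an example related to (ii) was given by Ghoussoub and Talagrand \cite{GT84}.

\begin{theorem}
For each of the following properties there is a contraction $C_0$-semigroup with $T(1)=0$ which has that property.
\begin{itemize}
\item[(i)] The homomorphism $T$ is Dunford--Pettis but not representable, and
\[
\|R(\lambda_\beta,A)\|\le\frac{1+o(1)}{\log|\beta|}\qquad\text{as }|\beta|\to\infty .
\]
\item[(ii)] The homomorphism $T$ is Riemann--Lebesgue but not locally Dunford--Pettis, and $\|R(\lambda_\beta,A)\|=O(1/\log|\beta|)$.
\end{itemize}
\end{theorem}

\begin{proof}
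We apply Theorem \ref{main}(iii) to sets of functions supported in $[0,1]$, so that $T(1)=0$. For such $f$, $n\ge1$ and $t\le1$,
\[
(e_{\lambda_\beta}^{*n}\ac f)(t)=\frac1{(n-1)!}\int_0^{1-t}s^{n-1}e^{-2s}\,e^{-i\beta s}f(t+s)\,ds .
\]
On $[0,1]$ the function $s^{n-1}e^{-2s}$ is bounded by $1$ and has variation at most $2$. By \eqref{poisson}, $w^n/(n-1)!\le\sqrt w\,e^w$ for $w>0$.

(i) Let $f=1_{[0,1]}$, which has compact translates. The integral above is at most $C(1+|\beta|)^{-1}$ in modulus. So \eqref{hy} holds with
\[
1/m(\lambda_\beta)=\log(3+|\beta|)-\tfrac12\log\log(3+|\beta|),
\]
and $T$ can be chosen Dunford--Pettis. By Lemma \ref{nec}(a), $\|T(t)-T(s)\|$ is bounded below for $0\le s<t\le1$. Hence $T$ is not representable.

(ii) Let $F=\{e^{iNt^2}1_{[0,1]}:N\in\N\}$. We use van der Corput's first derivative test if $N\le|\beta|/4$, and his second derivative test otherwise. The integral is then at most $C(1+|\beta|)^{-1/2}$ in modulus, uniformly in $N$. So \eqref{hy} holds with $m(\lambda_\beta)=3/\log(2+|\beta|)$. The functions in $F$ have modulus one on $(0,1)$ and tend weakly to zero in $L^1(0,1)$, so $F$ does not have compact translates. By Lemma \ref{nec}(b), $T$ is not locally Dunford--Pettis.
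\end{proof}

\begin{thebibliography}{99}

\bibitem{BT10} A. Borichev and Y. Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. \textbf{347} (2010), 455--478.

\bibitem{Bo82} J. Bourgain, \emph{A Hausdorff--Young inequality for B-convex Banach spaces}, Pacific J. Math. \textbf{101} (1982), 255--262.

\bibitem{CS16} R. Chill and D. Seifert, \emph{Quantified versions of Ingham's theorem}, Bull. Lond. Math. Soc. \textbf{48} (2016), 519--532.

\bibitem{CT09} R. Chill and Y. Tomilov, \emph{Operators $L^1(\R_+)\to X$ and the norm continuity problem for semigroups}, J. Funct. Anal. \textbf{256} (2009), 352--384. Statements are numbered as in arXiv:1602.01163.

\bibitem{DS19} G. Debruyne and D. Seifert, \emph{An abstract approach to optimal decay of functions and operator semigroups}, Israel J. Math. \textbf{233} (2019), 439--451.

\bibitem{EE94} O. El-Mennaoui and K.-J. Engel, \emph{On the characterization of eventually norm continuous semigroups in Hilbert spaces}, Arch. Math. \textbf{63} (1994), 437--440.

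\bibitem{GT84} N. Ghoussoub and M. Talagrand, \emph{A noncompletely continuous operator on $L_1(G)$ whose random Fourier transform is in $c_0(\hat G)$}, Proc. Amer. Math. Soc. \textbf{92} (1984), 229--232.

\bibitem{GW99} V. Goersmeyer and L. Weis, \emph{Norm continuity of $C_0$-semigroups}, Studia Math. \textbf{134} (1999), 169--178.

\bibitem{Ho90} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{LS10} M. Langberg and L. J. Schulman, \emph{Universal $\eps$-approximators for integrals}, Proc. 21st ACM--SIAM Symposium on Discrete Algorithms, 2010, 598--607.

\bibitem{Ma08} T. M\'atrai, \emph{Resolvent norm decay does not characterize norm continuity}, Israel J. Math. \textbf{168} (2008), 1--28.

\bibitem{Pa83} A. Pazy, \emph{Semigroups of linear operators and applications to partial differential equations}, Springer, New York, 1983.

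\bibitem{Wa25} M. Wakaiki, \emph{Relation between semigroup growth and resolvent decay for immediately differentiable semigroups}, arXiv:2507.01474.

\bibitem{Wa69} J. L. Walsh, \emph{Interpolation and approximation by rational functions in the complex domain}, 5th ed., Amer. Math. Soc., Providence, RI, 1969.

\bibitem{Yo92} P. You, \emph{Characteristic conditions for a $C_0$-semigroup with continuity in the uniform operator topology for $t>0$ in Hilbert space}, Proc. Amer. Math. Soc. \textbf{116} (1992), 991--997.

\end{thebibliography}

\end{document}
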